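\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs,dsfont}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\A{\mathscr{A}}
\def\D{\mathscr{D}}
\def\M{\mathscr{M}}
\def\Pol{\mathscr{P}}
\def\RR{\mathscr{R}}
\def\BB{\mathfrak{B}}
\def\II{\mathfrak{I}}
\def\ZZ{\mathfrak{Z}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\Lam{\Lambda}
\def\Sig{\Sigma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Weak tiling, Riesz bases and equidecomposability]
{Weak tiling, Riesz bases and equidecomposability of sets with curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


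\begin{abstract}
Lev and Liu proved that a spectral polytope can be cut into finitely many
polytopes whose translates form a cube. We weaken both of their hypotheses.
Let $\Om\subset\R^d$ be a bounded semialgebraic set, or more generally a
bounded set definable in an o-minimal structure. We prove that $\Om$ is
equidecomposable by translations to a cube, with pieces of the same kind,
if it weakly tiles its complement. We obtain the same conclusion if
$L^2(\Om)$ has a Riesz basis of exponentials, provided that $d\leq 3$ or that
no part of the boundary is ruled by parallel planes. Neither convexity nor
connectedness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A bounded measurable set $\Om\subset\R^d$ of positive measure is called
\emph{spectral} when some system of exponentials
\[
E(\Lam)=\{e_\lambda\}_{\lambda\in\Lam},\qquad
e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle},
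\]
is an orthogonal basis of $L^2(\Om)$. Fuglede \cite{Fug74} conjectured that
these sets are exactly the translational tiles. The conjecture is false
\cite{Tao04}, but the two classes share many geometric properties.

One such property concerns dissections. M\"urner \cite{Mur75} showed that a
polytope which tiles by translations is equidecomposable by translations to
a cube. Lev and Liu \cite{LL21}, extending a theorem of Kolountzakis and
Papadimitrakis on the areas of facets \cite{KP02}, proved the same for
spectral polytopes. Here we allow the boundary to be curved, and we replace
spectrality by either of two weaker properties.

\subsection{}
Some regularity must be required of the pieces. A disc and a square of equal
area are equidecomposable by translations with measurable pieces
\cite{GMP17}, although not with pieces bounded by Jordan curves \cite{DHK63}.

We fix an o-minimal expansion of the real field, and work with the sets
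\emph{definable} in it, with parameters \cite{vdD98}. The basic example is
the class of semialgebraic sets, that is, finite Boolean combinations of
sets given by polynomial inequalities. Other choices cover all bounded
subanalytic sets. Two bounded definable sets will be called
\emph{equidecomposable by translations} if, up to measure zero, the first has
a finite partition into definable sets, suitable translates of which form a
partition of the second.

\subsection{}
A set $\Om$ \emph{weakly tiles its complement} if
$\1_\Om*\nu_0=\1_{\R^d\setminus\Om}$ a.e.\ for some positive, locally finite
measure $\nu_0$. Lev and Matolcsi \cite{LM22} proved that every spectral set
has this property. Kolountzakis, Lev and Matolcsi \cite[Theorem 1.3]{KLM23}
then extended the theorem of Lev and Liu to polytopes which weakly tile
their complement. Our first result removes the restriction to polytopes.

\begin{thm}\label{thmA}
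Let $\Om\subset\R^d$ be a bounded definable set of positive measure. Suppose
that $\1_\Om*\nu$ is a.e.\ constant for some positive, locally finite measure
$\nu$ which has an atom. Then $\Om$ is equidecomposable by translations to a
cube.
\end{thm}

Taking $\nu=\delta_0+\nu_0$, we see that the theorem applies to sets which
weakly tile their complement. It also applies if $L^2(\Om)$ contains an
orthogonal system $E(\Lam)$ of positive upper density
(Section~\ref{secDens}). When $\Om$ is a polytope the proof gives polytopal
pieces, so the equidecomposability theorems just quoted are special cases.

\subsection{}
The second weakening is to ask only that $E(\Lam)$ be a \emph{Riesz basis},
that is, the image of an orthonormal basis under a bounded invertible
operator. This property does not imply weak tiling. For instance, the
regular octagon has a Riesz basis of exponentials \cite{DL22}, but does not
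weakly tile its complement \cite{KLM23}.

The first set with no such basis was found by Kozma, Nitzan and Olevskii
\cite{KNO23}. Wan \cite{Wan26} and Ortega-Cerd\`a \cite{OC26} showed that
balls and triangles have none. Chen and Zheng \cite{CZ26} proved that a
\emph{convex} body with a Riesz basis of exponentials is a centrally
symmetric polytope with centrally symmetric facets. By \cite{Mur77}, such a
body is equidecomposable by translations to a cube. We prove:

\begin{thm}\label{thmB}
Let $\Om\subset\R^d$ be a bounded definable set of positive measure, such
that $L^2(\Om)$ has a Riesz basis of exponentials. Assume that either
\begin{enumerate}
\item[(i)] $d\leq3$; or
\item[(ii)] $\partial\Om$ contains no nonempty $C^1$ hypersurface all of
whose tangent spaces contain one fixed two-dimensional subspace.
\end{enumerate}
Then $\Om$ is equidecomposable by translations to a cube.
\end{thm}

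We have not been able to decide whether (ii) can be dropped when $d\geq4$.
We also leave open the case of general measurable sets; see
Section~\ref{secRem}.

\subsection{}
The proofs in \cite{LL21, KLM23} rest on asymptotics of the Fourier
transform of a polytope. We work with the boundary directly. Given a piece of
hypersurface $\Sig$, we collect the jumps of $\1_\Om$ across all the
translates of $\Sig$ into one function on $\Sig$. Only translations along a
certain subspace can move $\Sig$ within itself, and so we obtain a dissection
problem for a smaller group. In Section~\ref{secCrit} we show that these
smaller problems, together with the volume, decide equidecomposability. The
argument is a reduction to the theorem of Jessen and Thorup \cite{JT78} and
Sah \cite{Sah79} on polytopes.

Theorem \ref{thmA} is then proved by differentiating the tiling equation
repeatedly. Such a differentiation was used for unions of intervals in
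\cite[Section 3]{KLM25}.

For Theorem \ref{thmB} we build on three recent ideas. The description of a
Riesz basis by two projections at distance less than one is taken from
\cite{OC26, CZ26}. Lemma \ref{lemOrth} is a variant of the finite
approximation argument of \cite{Wan26}. The use of a fourth moment estimate
to separate two facets, followed by a comparison of traces, is due to
\cite{CZ26}, where the multipliers are polyhedral. Our estimate
(Lemma~\ref{lemFour}) involves only the sections of $\Om$ by lines in one
direction, and this is what allows curved boundaries.

\section{Preliminaries}

\subsection{Definable sets}
We use the following facts from \cite{vdD98}. Definable sets and functions
admit finite $C^1$ cell decompositions. A definable subset of $\R^n$ has
measure zero if and only if its dimension is less than $n$, and bounded
definable sets are Jordan measurable. A countable definable set is finite.
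In a definable family of subsets of $\R$, the number of components is
bounded. Finally, a definable family of sets has finite
Vapnik--Chervonenkis dimension. By \cite{Dud78}, its indicator functions
therefore form a totally bounded subset of $L^2(\sigma)$, for any finite
Borel measure $\sigma$.

\subsection{Coboundaries}
Our inductions produce functions depending on a parameter. We therefore work
on spaces $X=S\times V$, where $S$ is a bounded, open, definable subset of a
Euclidean space (possibly a single point), and $V$ is a finite-dimensional
Euclidean space. The group $V$ acts on the second factor, and we write
$\tau_tf(x)=f(x-t)$.

Let $\D=\D(X)$ be the ring of definable functions $X\to\Z$, identified when
equal a.e. If $\RR\subset\D$ is a translation-invariant subring, then $\RR_c$
denotes its elements of bounded support, and $I\RR$ denotes the group
generated by the functions $\tau_tg-g$, where $g\in\RR_c$ and $t\in V$.
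Elements of $I\D$ will be called \emph{coboundaries}.

The next lemma is a form of Zylev's cancellation theorem \cite{Zyl65}.

\begin{lem}\label{lemZ}
Let $A,B\subset\R^d$ be bounded definable sets of positive measure. If
$\1_A-\1_B$ is a coboundary, then $A$ and $B$ are equidecomposable by
translations.
\end{lem}

\begin{proof}
The equidecomposability classes form a commutative monoid under disjoint
union. Let $a,b$ be the classes of $A,B$. Since
$-(\tau_t-1)g=(\tau_{-t}-1)\tau_tg$, the assumption can be written as
$\1_A+\sum\1_{C_j}=\1_B+\sum\1_{C_j+t_j}$. Hence $a+c=b+c$ for some class
$c$. We may cut $c$ into small parts and cancel them one at a time, so assume
that the volumes satisfy $|c|<|a|/2$.

Superimposing the two sides of $a+c=b+c$, we find classes with
\[
a=p+q,\qquad b=p+r,\qquad c=r+k=q+k.
\]
Here $|k|\leq|c|<|p|$. Approximation by the cubes of a fine grid thus gives
$p=p'+k$ for some $p'$. Then $a=p'+k+q=p'+k+r=b$.
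\end{proof}

The same proof works within the class of polytopes.

\subsection{Jumps and walls}\label{secWalls}
Let $e\in V$ be nonzero. A definable set $M\subset X$ is \emph{$e$-finite} if
it meets every line parallel to $e$ in a finite set. On such sets we use the
measure
\[
m_e(B)=\int_{X/\R e}\#\big(B\cap(x+\R e)\big)\,dx,
\]
normalized so that $dx\,dh$ is Lebesgue measure at the point $x+he$. We call
$M$ \emph{negligible} if $m_e(M)=0$, or equivalently, if it is empty or has
dimension less than $\dim X-1$. For $f\in\D$ the \emph{jump}
\[
J_ef(x)=\lim_{h\downarrow0}\big(f(x+he)-f(x-he)\big)
\]
is well defined outside a negligible set. Its support, by which we mean the
set where it is nonzero, is $e$-finite. The distributional derivative of $f$
along $e$ is the measure $J_ef\,dm_e$.

Suppose that $V=W_0\oplus\R e\oplus W$, that $S'\subset S\times W_0$ is
bounded, open and definable, and that $a:S'\to\R$ is bounded and definable.
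The set
\begin{equation}\label{eqWall}
\Sig=\{(s,\;y+a(s,y)e+w):(s,y)\in S',\ w\in W\}
\end{equation}
will be called a \emph{wall}, with direction $e$, base $S'$ and \emph{ruling}
$W$, if $\Sig\cap(\Sig+t)$ is negligible for all $t\in V\setminus W$. For
example, in $\R^3$ the ruling of a small spherical cap is $\{0\}$, that of a
cylinder over a short circular arc is a line, and a plane is ruled by its own
direction.

We identify $\Sig$ with $S'\times W$. This is a space of the same kind as
$X$, with $\dim W<\dim V$, and $m_e$ is a constant multiple of its Lebesgue
measure. Restriction to an open definable subset of the base again gives a
wall.

For $f\in\D_c(X)$ and $t\in W_0\oplus\R e$, define $f^t\in\D_c(\Sig)$ by
$f^t(x)=J_ef(x+t)$. The set $T=\{t:f^t\neq0\}$ is definable. It is countable,
since the sets $\Sig+t$ are essentially disjoint. So $T$ is finite, and we
can put
\begin{equation}\label{eqColl}
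\partial_\Sig f=\sum_{t\in T}f^t\in\D_c(\Sig).
\end{equation}
The map $\partial_\Sig$ is additive, and
$\partial_\Sig\tau_t=\tau_w\partial_\Sig$, where $w$ is the $W$-component of
$t\in V$. In particular, $\partial_\Sig$ maps coboundaries to coboundaries.

\begin{lem}\label{lemWalls}
Let $M$ be a bounded $e$-finite set. There are walls $\Sig_1,\dots,\Sig_n$
with direction $e$ such that finitely many of their translates cover $M$ up
to a negligible set, and $(\Sig_i+t)\cap\Sig_j$ is negligible whenever
$i\neq j$ and $t\in V$.

If $M$ is contained in finitely many sets $\{(s,z):\ell(z)=u(s)\}$, where
$\ell\neq0$ is linear and $u$ is definable, then each wall may be taken
inside one of these sets, with ruling $\ker\ell$.
\end{lem}

\begin{proof}
We discard negligible sets freely. Thus $M$ is locally the graph of a $C^1$
function in the direction $e$. Let $W(x)$ be the space of vectors in $V$ that
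are tangent to $M$ at all points near $x$. We have $W(x)\subset W(x')$ for
$x'$ near $x$, and $\dim W(x)$ is definable. So, outside a negligible set,
$W(x)$ is locally constant and takes finitely many values.

Fix one value $W$, and let $N$ be the image in $X/W$ of the corresponding
part of $M$. That part is locally a cylinder along $W$. Hence $N$ is a
countable union of $C^1$ graphs, and being definable, it is $e$-finite. We
may again assume that $N$ is locally a $C^1$ graph. No nonzero vector of
$V/W$ is tangent to $N$ throughout a nonempty relatively open set.

We claim that only finitely many $t\in V/W$ make $N\cap(N+t)$
non-negligible. Otherwise these $t$ include a definable $C^1$ arc $t(u)$,
$0<u<1$, with $t'(u)\neq0$. The set $\{(x,u)\in N\times(0,1):x-t(u)\in N\}$
then has full dimension, and hence an interior point. Differentiating in $u$,
we find that $t'(u)$ is tangent to $N$ throughout an open set, a
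contradiction.

Call $x,x'\in N$ equivalent if $x'=x+t$ for some $t\in V/W$ such that $N+t$
and $N$ coincide near $x'$. This relation is definable, and by the claim only
finitely many vectors $t$ occur. Take the lexicographically first point of
each class, and split the resulting set into disjoint graphs over open cells.
Their preimages in $X$ are the required walls with ruling $W$. Indeed, two
definable graphs with non-negligible intersection coincide near some point.
For translates of our walls this forces first that the rulings agree, and
then that two of the selected points are equivalent, hence equal.

In the situation of the last statement, $M$ coincides near a generic point
$x$ with one of the given sets, and there $W(x)=\ker\ell$. It remains to
subdivide the cells accordingly.
\end{proof}

\subsection{Hadwiger functionals}\label{secHad}
Let $A$ be an integer combination of indicator functions of polytopes in
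$V$, where $\dim V=n\geq1$. A hyperplane is a wall, for any transversal
direction. Up to sign, the Hadwiger functionals (see
\cite[Section 1.3]{LL21}) are
\begin{equation}\label{eqHad}
A\mapsto\int_{V_r}\partial_{V_r}\cdots\partial_{V_{n-1}}A,
\qquad 1\leq r\leq n-1,
\end{equation}
where $V_r\subset\dots\subset V_{n-1}$ are subspaces with $\dim V_j=j$. The
theorem of \cite{JT78, Sah79} says that two polytopes with the same volume
and the same Hadwiger functionals are equidecomposable by translations with
polytopal pieces. Apply it to the positive and negative terms of $A$, after
moving them apart. We obtain that if $\int A=0$ and all the functionals
\eqref{eqHad} vanish on $A$, then $A$ is an integer combination of functions
$\1_{P+t}-\1_P$, where the $P$ are polytopes.

\section{A criterion for equidecomposability}\label{secCrit}

\subsection{}
We say that $f\in\D_c(S\times V)$ is \emph{balanced} if
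\begin{enumerate}
\item[(B1)] $\int_Vf(s,z)\,dz=0$ for a.e.\ $s\in S$;
\item[(B2)] $\partial_\Sig f$ is a coboundary on $\Sig$, for every wall
$\Sig$ in every direction.
\end{enumerate}
If $V=\{0\}$, then (B1) means that $f=0$, and (B2) is void. Every coboundary
is balanced. We will prove the converse, and for the induction we need it
within certain subrings of $\D$.

Let $U$ be a linear space of definable real functions on $S$ which contains
the constants. A \emph{$U$-half-space} is a set $\{(s,z):\ell(z)>u(s)\}$,
where $\ell\neq0$ is linear and $u\in U$. The corresponding set with equality
is a \emph{$U$-flat}. Let $\Pol(U)$ be the subring of $\D$ generated by the
functions of $s$ alone and the indicators of $U$-half-spaces.

Let $\A$ be either $\D$, or $\Pol(U_1)$ for some $U_1\supset U$. For a
subspace $K\subset V$, let $\RR(\A,K,U)$ be the ring generated by $\Pol(U)$
and the $K$-invariant elements of $\A$. It is translation-invariant, and it
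decreases as $K$ grows. Writing $\R$ for the space of constants, we have
\[
\RR(\A,\{0\},\R)=\A,\qquad \RR(\A,V,U)=\Pol(U).
\]

\begin{thm}\label{thmC}
Let $\RR=\RR(\A,K,U)$. Then every balanced $f\in\RR_c$ belongs to $I\RR$. In
particular, every balanced function is a coboundary.
\end{thm}

The proof enlarges $K$ by one dimension at a time. In the next two lemmas we
fix $e\in V\setminus K$, and write $K^+=K+\R e$ and $\RR^+=\RR(\A,K^+,U)$.

\subsection{}
\begin{lem}\label{lemFlat}
An element $f\in\RR$ lies in $\RR^+$ if and only if $J_ef$ is supported, up
to a negligible set, on finitely many $U$-flats.
\end{lem}

\begin{proof}
The condition holds for the generators of $\RR^+$, so it is necessary.
Conversely, choose finitely many $U$-flats which carry $J_ef$, and which
include the boundaries of the half-spaces in some expression for $f$. Let $P$
be a chamber, obtained by choosing one open side of each flat.

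On $P$ the function $f$ agrees with a $K$-invariant function, and has no
jumps in the direction $e$. The fibres $P_s\subset V$ are open and convex. So
for a.e.\ $s$, the restriction of $f(s,\cdot)$ to $P_s$ is a.e.\ a function
of $z$ modulo $K^+$.

Up to null sets, the level sets $\{f=c\}$ can be replaced by sets $O_c$ with
open fibres. If $\A=\D$ we take their interiors. If $\A=\Pol(U_1)$ we take
finite unions of chambers of $U_1$-flats over definable subsets of $S$. Put
\[
g_P=\sum_c c\,\1_{(O_c\cap P)+K^+}.
\]
This function is $K^+$-invariant. It belongs to $\A$, by Fourier--Motzkin
elimination when $\A=\Pol(U_1)$. For a.e.\ $s$, the fibres of the sets in the
sum are disjoint. Hence $g_P=f$ a.e.\ on $P$, and
$f=\sum_Pg_P\1_P\in\RR^+$.
\end{proof}

\subsection{}
\begin{lem}\label{lemStep}
Assume that Theorem \ref{thmC} holds for all smaller values of $\dim V$. If
$f\in\RR_c$ is balanced, then $f-g\in\RR^+$ for some $g\in I\RR$.
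\end{lem}

\begin{proof}
Apply Lemma \ref{lemWalls} to the support of $J_ef$. Then $J_ef$ is the sum,
over the resulting walls $\Sig$, of the functions
\[
\sigma_\Sig=\sum_{t\in T}\tau_tf^t,
\]
where functions on $\Sig$ are extended by zero. By Lemma \ref{lemFlat}, it
suffices to find for each $\Sig$ an element of $I\RR$ whose jump equals
$\sigma_\Sig$ outside finitely many $U$-flats. We use the notation of
\eqref{eqWall}.

Suppose first that $K\not\subset W$. The jump $J_ef$ is carried by finitely
many $U$-flats and by the supports of the jumps of finitely many
$K$-invariant functions. Each of the latter supports meets every $\Sig+t$
negligibly. Otherwise it would have non-negligible intersection with
uncountably many essentially disjoint sets $\Sig+t+v$, $v\in K$. So in this
case the zero element will do.

Now let $K\subset W$. Let $U'$ be the space of functions
\[
(s,y)\mapsto u(s)+\ell\big(y+a(s,y)e\big)
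\]
on $S'$, where $u\in U$ and $\ell$ is linear. If $\A=\D$, put
$\A'=\D(\Sig)$. If $\A=\Pol(U_1)$, the last part of Lemma \ref{lemWalls} lets
us assume that $W_0=\{0\}$ and that $a\in U_1|_{S'}$. We then put
$\A'=\Pol(U_1|_{S'})$. In both cases let $\RR'=\RR(\A',K,U')$. We claim that:
\begin{enumerate}
\item[(a)] the two one-sided traces on $\Sig$, along $e$, of an element of
$\RR$ lie in $\RR'$;
\item[(b)] every element of $\RR'$ is the upper trace of an element of
$\RR^+$.
\end{enumerate}

Traces are ring homomorphisms, so we need only consider generators. The trace
of a $K$-invariant element of $\A$ is a $K$-invariant element of $\A'$. The
trace of a $U$-half-space is a $U'$-half-space, or a function on the base
$S'$. This proves (a). For (b), a $K$-invariant element of $\A'$, in
particular a function on $S'$, extends to a $K^+$-invariant element of $\A$:
make it constant on lines parallel to $e$, and zero on those which miss
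$\Sig$. Also, every $U'$-half-space is the trace of a $U$-half-space, since a
linear functional can be prescribed separately on $W$ and on
$W_0\oplus\R e$.

By (a), all the $f^t$ lie in $\RR'_c$. Their sum $\partial_\Sig f$ is a
coboundary, hence balanced, and so it lies in $I\RR'$ by the inductive
assumption. Therefore
\begin{equation}\label{eqSig}
\sigma_\Sig=\sum_{t\in T}(\tau_t-1)f^t+\partial_\Sig f
=\sum_j(\tau_{t_j}-1)\rho_j
\end{equation}
for some $\rho_j\in\RR'_c$ and $t_j\in V$.

Let $\tilde\rho_j\in\RR^+$ be an extension of $\rho_j$ given by (b). Let
$\chi$ be the indicator of $\{x+he:x\in\Sig,\ h>0\}$, which is a
$K$-invariant element of $\A$. Let $Q\subset V$ be an open cube so large that
$S\times Q$ contains the supports of the $\rho_j$. Then
$G_j=\chi\,\tilde\rho_j\1_{S\times Q}$ belongs to $\RR_c$. Outside finitely
many $U$-flats, only its factor $\chi$ can jump, and there $J_eG_j=\rho_j$.
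By \eqref{eqSig}, the element $\sum_j(\tau_{t_j}-1)G_j$ is as required.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thmC}]
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Subtracting a
coboundary keeps a function balanced. So repeated use of Lemma \ref{lemStep}
reduces $f$, modulo $I\RR$, to an element of
\[
\RR(\A,V,U)=\Pol(U)=\RR(\Pol(U),\{0\},\R).
\]
A second series of applications reduces it to an element of
$\RR(\Pol(U),V,\R)=\Pol(\R)$.

Thus we may assume that $f(s,z)=\sum_j\1_{S_j}(s)A_j(z)$, where the $S_j$ are
disjoint definable sets of positive measure, and each $A_j$ is an integer
combination of indicators of polytopes. By (B1), $\int A_j=0$. Given a
hyperplane $W\subset V$, apply (B2) to the wall $S\times W$ and fix a generic
$s\in S_j$. It follows that $\partial_WA_j$ is a coboundary. Hence all the
integrands in \eqref{eqHad} are coboundaries, and the Hadwiger functionals of
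$A_j$ vanish. By Section \ref{secHad}, $f\in I\Pol(\R)\subset I\RR$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\subsection{}
For a measure $\nu$ on $\R^d$, a subspace $V$ and a point $q\in\R^d$, let
$\nu^V_q$ be the measure on $V$ given by $\nu^V_q(B)=\nu(B+q)$. Convolution
of a function on $S\times V$ with such a measure is taken in the second
variable. We write $B_R$ for the ball of radius $R$ about the origin.

\begin{lem}\label{lemRec}
Let $\nu$ be a positive measure on $\R^d$ which has an atom and satisfies
$\nu(B_R)=O(R^d)$ as $R\to\infty$. Let $V\subset\R^d$, let
$f_1,\dots,f_n\in\D_c(S\times V)$, and let $t_1,\dots,t_n\in\R^d$. Assume
that for every $q\in\R^d$ the function
\begin{equation}\label{eqRel}
\sum_jf_j*\nu^V_{q-t_j}
\end{equation}
is a.e.\ constant. Then $f=\sum f_j$ satisfies {\rm(B2)}. If all the
constants are zero, then $f$ is a coboundary.
\end{lem}

\begin{proof}
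We use induction on $\dim V$. Let $\Sig$ be a wall as in \eqref{eqWall}, and
put $\mu_j=J_ef_j\,dm_e$. Differentiate \eqref{eqRel} along $e$, and evaluate
the resulting measure on a bounded Borel set $B\subset\Sig$. This gives
\[
\sum_j\int_V\mu_j(B-v)\,d\nu^V_{q-t_j}(v)=0.
\]
Write $v=w-t$, with $w\in W$ and $t\in W_0\oplus\R e$. Then
\[
\mu_j(B-v)=\int_Bf_j^t(x-w)\,dm_e(x),
\]
which vanishes unless $t$ lies in a finite set $T_j$. As $B$ is arbitrary,
\[
\sum_j\sum_{t\in T_j}f_j^t*\nu^W_{q-t_j-t}=0\quad\text{a.e.\ on }\Sig,
\]
for every $q$. By the inductive hypothesis,
$\partial_\Sig f=\sum_{j,t}f_j^t$ is a coboundary. This proves (B2).

Now assume that the constants are zero. By Theorem \ref{thmC} it remains to
verify (B1). Fix a Borel set $S_0\subset S$. Let $\pi_j$ be the measure on
$V$ with density $\int_{S_0}f_j(s,\cdot)\,ds$, and put
$\pi=\sum_j\pi_j*\delta_{t_j}$. This is a finite signed measure, supported in
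some ball $B_C\subset\R^d$. We must show that $\pi(\R^d)=0$.

Let $\nu'$ be the restriction of $\nu$ to the countably many cosets of $V$
which have positive measure. Since $\nu$ has an atom, $\nu'\neq0$. The
measure $\pi*\nu'$ is carried by countably many cosets of $V$. Its density on
$q+V$ is the integral of \eqref{eqRel} over $S_0$, so $\pi*\nu'=0$.
Evaluating on $B_R$ we obtain
\[
|\pi(\R^d)|\,\nu'(B_{R-C})\leq\|\pi\|\,\nu'(B_{R+C}\setminus B_{R-C}),
\qquad R>C.
\]
If $\pi(\R^d)\neq0$, this forces $\nu'(B_R)$ to grow exponentially, which is
impossible.
\end{proof}

\subsection{}\label{secEndA}
Let $\Om$ and $\nu$ be as in Theorem \ref{thmA}. Integrating $\1_\Om*\nu$
over large balls gives $\nu(B_R)=O(R^d)$. By Lemma \ref{lemRec}, with
$V=\R^d$ and $S$ a point, $\1_\Om$ satisfies (B2). The same is true of
$\1_Q$, where $Q$ is a cube of volume $|\Om|$, because $Q$ tiles. Hence
$\1_\Om-\1_Q$ is balanced, and the conclusion follows from Theorem \ref{thmC}
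and Lemma \ref{lemZ}. If $\Om$ is a polytope, we get polytopal pieces by
taking $\RR=\Pol(\R)$.\qed

\subsection{}\label{secDens}
We verify the remark on orthogonal systems, by a construction like the one in
\cite{LM22}. Suppose that $E(\Lam_n)$ is orthogonal in $L^2(\Om)$, where
$\Lam_n$ lies in a ball of radius $R_n\to\infty$ and $\#\Lam_n\geq cR_n^d$.
The measures
\[
d\nu_n=\frac1{\#\Lam_n}\Big|\sum_{\lambda\in\Lam_n}e_\lambda(x)\Big|^2dx
\]
satisfy $\1_\Om*\nu_n=|\Om|$. So a subsequence converges vaguely to a
positive measure $\nu$ with $\1_\Om*\nu=|\Om|$ a.e. The density of $\nu_n$ is
at least $\#\Lam_n/4$ for $|x|\leq1/(6R_n)$. Hence $\nu$ has an atom at the
origin.

\section{Auxiliary lemmas}

\subsection{}
Let $\Z^d$ act by measure-preserving maps on a probability space $Y$. Let
$\M=L^\infty(Y)\rtimes\Z^d$ be the crossed product von Neumann algebra, with
its canonical unitaries $u^n$ and tracial state $\tr$. We regard
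$L^\infty(\T^d)$, where $\T=\R/\Z$, as a subalgebra of $\M$ by identifying
$e_n$ with $u^n$. On this subalgebra $\tr$ is the integral.

We write $\|a\|_p=(\tr|a|^p)^{1/p}$, and let $\rk a$ be the trace of the
support projection of $|a|$. The dual action $\alpha_t$, $t\in\T^d$,
preserves $\tr$, fixes $L^\infty(Y)$, and maps $g\in L^\infty(\T^d)$ to
$g(\cdot+t)$. Definability on $\T^d$ refers to the cube
$[-\frac12,\frac12)^d$.

\begin{lem}[cf.\ \cite{OC26, CZ26}]\label{lemPQ}
Let $\Om\subset\T^d$ and $\Lam\subset\Z^d$, and assume that $E(\Lam)$ is a
Riesz basis in $L^2(\Om)$. Then for a suitable $Y$ there is a projection
$q\in L^\infty(Y)$ such that $\|\1_\Om-q\|<1$ in $\M$.
\end{lem}

\begin{proof}
In $L^2(\T^d)$, let $P$ be multiplication by $\1_\Om$, and for
$y\subset\Z^d$ let $Q_y$ be the projection onto the closed span of $E(y)$.
The assumption says that $P$ maps the range of $Q_\Lam$ isomorphically onto
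the range of $P$. So $(1-P)Q_\Lam$ and $(1-Q_\Lam)P$ have norm less than $1$,
and hence $\rho=\|P-Q_\Lam\|<1$.

The bound $\|P-Q_y\|\leq\rho$ passes to the translates $y$ of $\Lam$, and by
strong convergence to their closure $Y$ in $\{0,1\}^{\Z^d}$. Give $Y$ an
invariant probability measure, and let $q$ be the indicator of
$\{y:0\in y\}$. In the regular representation of $\M$ on
$L^2(Y;L^2(\T^d))$, the element $\1_\Om-q$ acts over $y$ as $P-Q_y$.
\end{proof}

\subsection{}
By a \emph{horizontal circle} we mean a coset of the first coordinate circle
in $\T^d$. A point of $\T^d$ is written as $(x_1,x')$.

\begin{lem}\label{lemFour}
Let $b\in\M$ be a product of at most $n$ factors. Suppose that each factor is
either a projection in $L^\infty(Y)$, or the indicator of a definable set
which meets every horizontal circle in at most $n$ arcs. Let
$F,G\subset\T^d$ be Borel sets, where $F$ is a union of horizontal circles,
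and $G$ meets each horizontal circle in measure at most $k$. Then
\[
\|\1_F\,b\,\1_G\|_4^4\leq C_n\,|F|\,k.
\]
\end{lem}

\begin{proof}
Let $\EE$ be the conditional expectation obtained by averaging $\alpha_t$
over the first coordinate circle. For $X\in\M$ put
$\|X\|_*=\|\EE(XX^*)\|_2^{1/2}$. Then
\begin{equation}\label{eqCS}
\|\EE(X_1X_2^*)\|_2\leq\|X_1\|_*\|X_2\|_*.
\end{equation}
Indeed, the $2\times2$ matrix $(\EE(X_iX_j^*))$ is positive, and stays so
when its off-diagonal entries change sign. The product of these two matrices
has nonnegative trace, which means that
$2\|\EE(X_1X_2^*)\|_2^2\leq\|X_1\|_*^4+\|X_2\|_*^4$. Scaling gives
\eqref{eqCS}. In particular $\|\cdot\|_*$ satisfies the triangle inequality.

We claim that
\begin{equation}\label{eqBd}
\|bX\|_*\leq C_n\|X\|_*,\qquad X\in\M.
\end{equation}
It suffices to consider one factor. If $\EE b=b$, then
$\|bX\|_*\leq\|b\|\|X\|_*$. This covers $L^\infty(Y)$ and the functions of
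$x'$. If $\psi$ denotes the fractional part, then the indicator of an arc
$[a_1,a_2)$ is $a_2-a_1+\psi(x_1-a_2)-\psi(x_1-a_1)$. So it remains to treat
$\psi(\xi)$, where $\xi=x_1-a(x')$ and $a$ is a Borel function. We use
Cotlar's squaring argument for the Hilbert transform.

Conjugation by the unitary $v=e^{2\pi i\xi}$ commutes with $\EE$. Hence
$\|v^jX\|_*=\|X\|_*$ for $j\in\Z$, and every smooth function of $\xi$ acts
boundedly, with a bound independent of $a$. Fix a smooth $\varphi$ on $\T$,
supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. Put
\[
Z=\varphi(\xi)X,\qquad Z_1=\1_{[0,1/4)}(\xi)Z,\qquad
Z_2=\1_{[-1/4,0)}(\xi)Z,
\]
so that $Z=Z_1+Z_2$, and let $c=\EE(Z_1Z_2^*)$.

Consider conjugation by $v$ as a unitary operator on $L^2(\M)$. The element
$Z_1Z_2^*$, and hence $c$, lies in its spectral subspace for the arc
$(0,\frac12)$, while $c^*$ lies in that for $(-\frac12,0)$. Thus $c$ and
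$c^*$ are orthogonal. Since $c-c^*=\EE(Z_1Z^*-ZZ_1^*)$, we get from
\eqref{eqCS} that $\|c\|_2\leq\sqrt2\,\|Z_1\|_*\|Z\|_*$. Consequently
\[
\|Z_1\|_*^2=\|\EE(Z_1Z^*)-c\|_2\leq(1+\sqrt2)\,\|Z_1\|_*\|Z\|_*.
\]
So $(\varphi\1_{[0,1/4)})(\xi)$ acts boundedly. The function
$\psi+\varphi\1_{[0,1/4)}$ is smooth on $\T$, and \eqref{eqBd} follows.

Now let $A=\1_Fb\1_G$ and $z=\EE(A^*A)$. We have
$\|\1_Gz\|_2^2=\tr(z^2\,\EE\1_G)\leq k\|z\|_2^2$, and therefore
\[
\|z\|_2^2=\tr(A^*A\,\1_Gz)\leq\sqrt k\,\|A\|_4^2\,\|z\|_2.
\]
Using $\EE\1_F=\1_F$, and \eqref{eqBd} with $X=|A|$, we obtain
\[
\|A\|_4^4=\tr\big(\1_F\,\EE(bA^*Ab^*)\big)
\leq C_n^2|F|^{1/2}\|z\|_2\leq C_n^2(|F|k)^{1/2}\|A\|_4^2.
\]
This proves the lemma.
\end{proof}

\subsection{}
We will need families $a=(a_{h,k})$ of elements of $\M$, indexed by two small
parameters $0<h,k<\eps_0$. The bounded families form a $C^*$-algebra with the
supremum norm. Let $\BB$ be the unital $C^*$-subalgebra generated by a fixed
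projection $q\in L^\infty(Y)$, and by all definable families $(g_{h,k})$ of
integer-valued functions on $\T^d$.

\begin{lem}\label{lemOrth}
Given $b\in\BB$ and $\eps>0$, there is a finite positive measure $\sigma$ on
$\T^d$ such that
\[
\|\1_F\,b_{h,k}\,\1_G\|_2^2\leq
\eps|G|+\int|G\cap(F-\theta)|\,d\sigma(\theta)
\]
for all $h,k$ and all Borel sets $F,G\subset\T^d$.
\end{lem}

\begin{proof}
By approximation we may assume that $b$ is a polynomial in the generators.
Identify $L^2(\M)$ with $L^2(\T^d;L^2(Y))$, by sending $\sum m_nu^n$ to
$\sum m_ne_n(x)$. Let $\mathsf P$ be the spectral measure of the action of
$\Z^d$ on $L^2(Y)$. Over the point $x$, right multiplication by
$g\in L^\infty(\T^d)$ is the scalar $g(x)$. Left multiplication by $g$ is
$\int g(x+\theta)\,d\mathsf P(\theta)$, and left multiplication by $q$ is
multiplication by $q$. So the left-hand side equals
\begin{equation}\label{eqFib}
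\int_G\|\mathsf P(F-x)\,b_{h,k}(x)\1\|^2\,dx,
\end{equation}
where $b_{h,k}(x)$ is the corresponding polynomial in these operators.

Fix a generator $g$ and a vector $\eta\in L^2(Y)$. The functions
$g_{h,k}(x+\cdot)$ form a definable family, so they are totally bounded in
$L^2$ of the spectral measure of $\eta$. Hence the operators
$\int g_{h,k}(x+\theta)\,d\mathsf P(\theta)$, applied to a totally bounded
set of vectors, produce a totally bounded set. By induction, the vectors
$b_{h,k}(x)\1$ form a totally bounded set. Let $\eta_1,\dots,\eta_n$ be a
$\sqrt{\eps/2}$-net for it, and put
$\sigma=2\sum_j\|\mathsf P(\cdot)\eta_j\|^2$. The integrand in \eqref{eqFib}
is at most $\eps+\sigma(F-x)$, and Fubini's theorem concludes the proof.
\end{proof}

\subsection{}
The last lemma is an algebraic form of the invariance of the relative index
of two projections.

\begin{lem}\label{lemInd}
Let $\II$ be a self-adjoint two-sided ideal, not necessarily closed, in a
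$C^*$-algebra. Let $\phi$ be a linear functional on $\II$ with
$\phi(ab)=\phi(ba)$ for all $a\in\II$ and all $b$. Let $w,w'$ be partial
isometries with initial projections $L,L'$ and final projections $R,R'$.
Assume that $L'-L$ and $R'-R$ lie in $\II$, and that $w'-w$ lies in the
closure of $\II$. Then $\phi(L'-L)=\phi(R'-R)$.
\end{lem}

\begin{proof}
Choose $a\in\II$ with $\|w'-w-a\|<1$, and put $y=R'(w+a)L'$. Then
$\|w'^*y-L'\|<1$, so $w'^*y$ is invertible in the corner determined by $L'$.
The element $x=(w'^*y)^{-1}w'^*$ satisfies $xy=L'$ and $yx=R'$. Modulo $\II$
we have $y\equiv w$, and hence $x=xR'\equiv xyw^*=L'w^*\equiv w^*$. Thus
\[
(L'-L)-(R'-R)=[x,y]-[w^*,w]=[x-w^*,y]+[w^*,y-w],
\]
and $\phi$ vanishes on both commutators on the right.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

\subsection{}
The main step is valid in every dimension.

\begin{thm}\label{thmD}
Let $\Om\subset\R^d$ be a bounded definable set such that $L^2(\Om)$ has a
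Riesz basis of exponentials, and let $f=\1_\Om$. Then $\partial_\Sig f$
satisfies {\rm(B1)} for every wall $\Sig$ in $\R^d$, and so does
$\partial_{\Sig'}\partial_\Sig f$ for every wall $\Sig'$ in $\Sig$.
\end{thm}

Since a wall can be restricted to any open box in its base, it is enough to
prove that
\begin{equation}\label{eqGoal}
\int_\Sig\partial_\Sig f=0,\qquad
\int_{\Sig'}\partial_{\Sig'}\partial_\Sig f=0.
\end{equation}
Let $e$ and $W$ be the direction and ruling of $\Sig$, and let $T$ and $f^t$
be as in \eqref{eqColl}. Let $e'\in W$ be the direction of $\Sig'$, if the
latter is given. By a linear change of variables we may assume that $e'$
points along the first coordinate axis.

The frequencies of a Riesz basis on a bounded set are separated, and the
basis property survives any sufficiently small uniform perturbation of them
(see e.g.\ \cite[Section 2.1]{CZ26}). We round the frequencies to a fine grid
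and dilate. This lets us assume that $\Lam\subset\Z^d$ and
$\Om\subset(-\frac18,\frac18)^d$. We also normalize $e'$ to be the first
coordinate vector. Let $\M$ and $q$ be given by Lemma \ref{lemPQ}. We take
$\eps_0$ so small that the translates of $\Om$ used below stay inside
$(-\frac12,\frac12)^d$. The indices $h,k$ will usually be omitted.

\subsection{}
For a bounded $e$-finite set $N$, and a definable integer-valued function
$\rho$ supported on $N$, define the thickenings
\[
N_h=\{x-ue:x\in N,\ 0<u<h\},\qquad [\rho]_h(x)=\sum_{0<u<h}\rho(x+ue).
\]
Then $|N_h|\leq h\,m_e(N)$ and $\int[\rho]_h=h\int\rho\,dm_e$. We also have
$f(\cdot+he)-f=[J_ef]_h$ a.e. Dominated convergence, over the lines parallel
to $e$, shows that
\begin{equation}\label{eqThin}
|N_h\cap N'_h|=o(h)\quad\text{if $N\cap N'$ is negligible.}
\end{equation}

Consider the commuting projections $p=f$ and $p'=f(\cdot+he)$ in $\BB$. Since
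$\alpha_{he}$ fixes $q$, we have $\|p'-q\|=\|p-q\|<1$. Let $C=pp'$,
$L_0=p'-C$ and $R_0=p-C$. As in \cite[Lemma 2.3]{CZ26}, there is $v\in\BB$
with
\begin{equation}\label{eqV}
v^*v=L_0,\qquad vv^*=R_0.
\end{equation}

To see this, let $\Pi=(pqp+1-p)^{-1}pq$. This is the idempotent with the
range of $p$ and the kernel of $q$. Define $\Pi'$ in the same way from $p'$.
Then $\Pi'\Pi=\Pi'$, and so
\[
(L_0\Pi'R_0)(R_0\Pi L_0)=L_0\Pi'(\Pi-C\Pi)L_0=L_0.
\]
By symmetry, the product in the opposite order is $R_0$. We may therefore
take $v$ to be the polar part of $R_0\Pi L_0$. Note that $v$ lies in the
$C^*$-algebra generated by $p$, $p'$ and $q$.

\subsection{}
Let $M$ be the support of $J_ef$, and put $N=M\cap(\Sig+T)$ and
$N'=M\setminus N$. The set $N'$ meets every translate of $\Sig$ negligibly.
Hence $|N_h\cap(N'_h-\theta)|=o(h)$ for every $\theta$, by \eqref{eqThin}.
This remains true on $\T^d$, since only finitely many lifts of $\theta$
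matter. Put
\[
L=L_0\1_{N_h},\qquad R=R_0\1_{N_h},\qquad w=RvL.
\]
The functions $L_0-L$ and $R_0-R$ are supported in $N'_h$. Lemma
\ref{lemOrth} and dominated convergence therefore give
\[
\|(R_0-R)vL\|_2^2=o(h),\qquad\|(L_0-L)v^*R\|_2^2=o(h).
\]
By \eqref{eqV}, this means that the positive elements $L-w^*w$ and $R-ww^*$
satisfy
\begin{equation}\label{eqW}
\tr(L-w^*w)=o(h),\qquad\tr(R-ww^*)=o(h).
\end{equation}

On a line parallel to $e$, the thickenings of distinct jump points are
disjoint once $h$ is small. Hence, outside a set of measure $o(h)$,
\begin{equation}\label{eqLR}
L=\sum_{t\in T}\big[\tau_t\1_{\{f^t=1\}}\big]_h,\qquad
R=\sum_{t\in T}\big[\tau_t\1_{\{f^t=-1\}}\big]_h.
\end{equation}
It follows that $\tr(L-R)=h\int_\Sig\partial_\Sig f\,dm_e+o(h)$. On the other
hand, $\tr(L-R)=o(h)$ by \eqref{eqW}. This proves the first equality in
\eqref{eqGoal}.

\subsection{}
We turn to the second equality. We will let $h\to0$ first, and then $k\to0$.
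Define two self-adjoint ideals of $\BB$. Let $\II$ consist of the elements
with $\rk a_{h,k}=O(hk)$. Let $\ZZ$ be the closure of the set of elements
with $\rk a_{h,k}=o(h)$ for each fixed $k$.

Let $\eta$ be a continuous function with values in $[0,1]$, equal to $0$ on
$[0,\eps]$ and to $1$ on $[2\eps,\infty)$. Then $a\,\eta(|a|)$ is within
$2\eps$ of $a$, and its rank is at most $\eps^{-r}\|a\|_r^r$ for every
$r\geq1$. Consequently
\begin{equation}\label{eqCheb}
\|a\|_1=o(h)\ \Longrightarrow\ a\in\ZZ,\qquad
\|a\|_4^4=O(hk)\ \Longrightarrow\ a\in\overline{\II}.
\end{equation}
By \eqref{eqW}, the image of $w$ in $\BB/\ZZ$ is thus a partial isometry from
$L$ to $R$.

Let $\alpha$ be the automorphism of $\BB$ which applies $\alpha_{ke'}$ to the
entry $a_{h,k}$. It preserves both ideals. We check that $w$ and
$w'=\alpha w$ satisfy the assumptions of Lemma \ref{lemInd} in $\BB/\ZZ$,
with respect to the image of $\II$.

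For $\rho\in\D_c(\Sig)$, the difference $\Delta\rho=\rho(\cdot+ke')-\rho$ is
supported on a set of measure $O(k)$ in $\Sig$. So \eqref{eqLR} shows that
$\alpha L-L$ and $\alpha R-R$ lie in $\II+\ZZ$, and that
\begin{equation}\label{eqD}
(\alpha L-L)-(\alpha R-R)\equiv D:=\sum_{t\in T}[\tau_t\Delta f^t]_h
\pmod{\ZZ}.
\end{equation}

Modulo $\II+\ZZ$ we then have $\alpha w-w\equiv R(\alpha v-v)\,\alpha L$.
Approximate $v$ by polynomials in $p,p',q$, and recall that $\alpha q=q$. It
follows that $R(\alpha v-v)$ is a norm limit of linear combinations of
elements
\[
R\,b\,(\alpha g-g)\,b',\qquad g\in\{p,p'\},
\]
where $b,b'$ are products of $q,p,p',\alpha p,\alpha p'$. The support of
$\alpha g-g$ meets every horizontal circle in measure $O(k)$. The function
$R$ is supported in the image $F\subset\T^d$ of $(N+[0,1]e')_h$, which is a
union of horizontal circles. Since $e'\in W$, the set $N+[0,1]e'$ is a
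bounded part of $\Sig+T$, and so $|F|=O(h)$. Lemma \ref{lemFour} now yields
\[
\|R\,b\,(\alpha g-g)\|_4^4=O(hk).
\]
By \eqref{eqCheb}, $R(\alpha v-v)\in\overline\II$, as required.

We conclude from Lemma \ref{lemInd} and \eqref{eqD} that
\begin{equation}\label{eqPhi}
\phi(D)=0
\end{equation}
for every functional $\phi$ on the image of $\II$ which has the trace
property in that lemma.

\subsection{}
It remains to choose $\phi$ so that it sees only the translates of $\Sig'$.
Write $J_{e'}f^t=\rho_t+\rho'_t$. Here $\rho_t$ is the restriction of
$J_{e'}f^t$ to the finitely many $W$-translates of $\Sig'$ which meet its
support non-negligibly. Let $[\,\cdot\,]_k$ denote thickening inside $\Sig$,
in the direction $e'$. Then $\Delta f^t=[\rho_t]_k+[\rho'_t]_k$, and
accordingly $D=D_1+D_2$, where
\[
D_1=\sum_{t\in T}\big[\tau_t[\rho_t]_k\big]_h,\qquad
D_2=\sum_{t\in T}\big[\tau_t[\rho'_t]_k\big]_h.
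\]
For a constant $c>0$, which depends only on normalizations,
\begin{equation}\label{eqD1}
\tr D_1=c\,hk\int_{\Sig'}\partial_{\Sig'}\partial_\Sig f.
\end{equation}

Let $G_1,G_2$ be the unions of the corresponding double thickenings of the
supports of the $\rho_t$ and the $\rho'_t$. These sets have measure $O(hk)$,
and $D_j$ is supported in $G_j$. For every $\theta$ we have
\begin{equation}\label{eqGG}
\lim_{k\to0}\limsup_{h\to0}\frac{|G_1\cap(G_2-\theta)|}{hk}=0.
\end{equation}
Indeed, consider the part of $G_1$ coming from $t_1\in T$ and the part of
$G_2$ coming from $t_2\in T$. If $t_1-t_2+\theta\notin W$, they lie along two
translates of $\Sig$ with negligible intersection, and contribute $o(h)$ for
each fixed $k$. If $t_1-t_2+\theta\in W$, they lie along the same translate.
They then contribute $h\cdot o(k)$, by \eqref{eqThin} applied inside $\Sig$,
since the support of $\rho'_{t_2}$ meets every $W$-translate of $\Sig'$
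negligibly.

By \eqref{eqGG}, Lemma \ref{lemOrth} and Fatou's lemma,
\begin{equation}\label{eqOrth}
\lim_{k\to0}\limsup_{h\to0}\frac{\|\1_{G_2}\,b\,\1_{G_1}\|_2^2}{hk}=0,
\qquad b\in\BB.
\end{equation}

Fix an ultrafilter $\omega$ on $(0,\eps_0)$ which converges to $0$, and put
\[
\phi_0(a)=\lim_{k\to\omega}\lim_{h\to\omega}\frac{\tr a_{h,k}}{hk},
\qquad a\in\II.
\]
We have $|\tr a|\leq\|a-a'\|\rk a+\|a'\|\rk a'$ for any $a'$. So $\phi_0$ is
finite, and it vanishes on $\II\cap\ZZ$. It thus defines a functional with
the trace property on the image of $\II$ in $\BB/\ZZ$.

Let $z$ be the central projection of the bidual $(\BB/\ZZ)^{**}$ which is the
unit of the weak closure of the ideal generated by $\1_{G_1}$. For $a\in\II$,
the functional $b\mapsto\phi_0(ab)$ on $\BB/\ZZ$ is bounded. Let $\phi(a)$ be
its value at $z$. Since $z$ is central, $\phi$ has the trace property as
well.

As $D_1=D_1\1_{G_1}$, we have $\phi(D_1)=\phi_0(D_1)$. On the other hand,
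\[
|\tr(D_2\,b\,\1_{G_1}b')|\leq\|D_2\|_2\,\|\1_{G_2}b\,\1_{G_1}\|_2\,\|b'\|,
\qquad\|D_2\|_2^2=O(hk).
\]
So by \eqref{eqOrth}, the functional $\phi_0(D_2\,\cdot\,)$ vanishes on the
ideal generated by $\1_{G_1}$, and $\phi(D_2)=0$. Now \eqref{eqPhi} gives
$\phi_0(D_1)=0$. In view of \eqref{eqD1}, this is the second equality in
\eqref{eqGoal}, and Theorem \ref{thmD} is proved.\qed

\subsection{}
We now deduce Theorem \ref{thmB}. As in Section \ref{secEndA}, it suffices to
show that $f=\1_\Om$ satisfies (B2). Let $\Sig$ be a wall with ruling $W$. By
Theorem \ref{thmC}, we need only show that $g=\partial_\Sig f$ is balanced.
By Theorem \ref{thmD}, both $g$ and all the functions $\partial_{\Sig'}g$
satisfy (B1).

If $\Sig'$ has ruling $\{0\}$, then (B1) says that $\partial_{\Sig'}g=0$.
This settles the case $\dim W\leq1$.

Suppose that $\dim W\geq2$. Under assumption (ii), every translate of $\Sig$
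meets $\partial\Om$ negligibly, and $g=0$. Under assumption (i), $\Sig$ is a
plane in $\R^3$, and the only walls $\Sig'\subset\Sig$ with nonzero ruling
are lines. For these, $\partial_{\Sig'}g$ is an integer-valued step function
of one variable with zero integral, and so it is a coboundary by Section
\ref{secHad}. Thus $g$ is balanced in all cases.\qed

\section{Remarks}\label{secRem}

\subsection{}
Boundedness cannot be replaced by finiteness of the measure. The
semialgebraic set
\[
\{(x,y):0<y<1,\ 0<x-1/y<1\}
\]
is a fundamental domain of $\Z^2$ up to measure zero, and so it is spectral
\cite{Fug74}. Being essentially unbounded, it is not equidecomposable to a
square.

\subsection{}
The statement one would most like to have is that \emph{every} bounded
spectral set is equidecomposable by translations to a cube, with measurable
pieces. For $d=1$ this follows from the periodicity of the spectrum
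\cite{IK13}. Our method needs a tame boundary and does not decide the
question for $d\geq2$.

It is also natural to ask whether Theorem \ref{thmB} holds in all dimensions
without assumption (ii). By Theorem \ref{thmC}, this is equivalent to
extending Theorem \ref{thmD} to chains of walls of any length. Already for a
third wall, our approach would need a version of \eqref{eqBd} in which $\EE$
averages over a plane. That is an $L^4$ estimate for the Fourier multipliers
given by planar sections of $\Om$, and by Fefferman's theorem \cite{Fef71}
the disc multiplier admits no such estimate.

\end{document}
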